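# Time, Stability and Recurrence for Hamiltonians with No Upper or Lower Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we extend the use of Penning trap dynamics in Fellman et al. (2009) to interacting systems. We treat the ideal trap with an arbitrary Schwartz potential, and any finite system of positive and negative energy oscillators with a smooth, sufficiently decaying interaction. For almost every value of the frequencies we prove that the spectrum is pure point, that all moments of a Schwartz state stay bounded for all time, and that an extremal state exists. The interaction need not be small, symmetric or integrable.

## 1 Introduction

Quantum cosmology repeatedly leads to Hamiltonians with neither an upper nor a lower bound. The scale factor has negative kinetic energy, and in the simplest closed models it acts as a negative energy oscillator, or "ghost" (Hawking and Page, 1990). Energy conservation then places no limit on the excitation of the system. This bears on the disagreement between cosmologies in which entropy grows without end (Carroll and Chen, 2004) and those in which history closes on itself (Lynds, 2006).

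Fellman, Post, Carmichael, Manus and Attig (2009) proposed the Penning trap as a model for such Hamiltonians. Their mathematical result, taken from Fernández and Velázquez (2008), is that the trap has a normalizable extremal state although it has no lowest or highest eigenvalue. Contreras-Astorga, Fernández and Velázquez (2011) extended this to general quadratic Hamiltonians in the trap regime. In all these cases the normal modes do not interact.

In the present paper we ask whether this structure survives an interaction. For generic frequencies the unperturbed eigenvalues are dense in the real line. Every state is therefore nearly degenerate with infinitely many highly excited ones, and the perturbation theory of isolated eigenvalues does not apply.

### 1.1 The Stability of Ghosts – The Standard Approach

The usual expectation is that an interacting ghost runs away. Gross, Strumia, Teresi and Zirilli (2020) argued that weak, non-resonant coupling makes it metastable. The published proofs of stability for all time that are closest to ours start from an explicit second integral of motion. Deffayet, Mukohyama and Vikman (2022) found one for two oscillators of equal frequency and opposite sign, coupled by

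$$V_*=g\,[(x^2-y^2-1)^2+4x^2]^{-1/2}=g\,[1+(x+y)^2]^{-1/2}[1+(x-y)^2]^{-1/2}.$$

Ewasiuk and Profumo (2026) used it to bound the quantum second moments. Deffayet et al. (2026a, 2026b) obtained pure point spectrum and a vacuum for integrable polynomial models, and the second paper names non-integrable models as an open problem. We dispense with integrability, for decaying interactions and in any number of dimensions.

Related stability theorems concern small time-dependent perturbations of positive oscillators (Wang, 2008; Grébert and Thomann, 2011; Grébert and Paturel, 2016). Bambusi, Grébert, Maspero and Robert (2021) obtain $t^\varepsilon$ growth bounds without smallness for pseudodifferential perturbations. Our argument borrows from Anderson localization: we separate spectra by moving a parameter (Wegner, 1981) and exclude double resonances (von Dreifus and Klein, 1989). Howland (1987) earlier applied such probabilistic ideas to dense point spectra.

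## 2 The Quantum Mechanical Approach to Extremal States

We state the result first and then build up its proof. Let $H=H_0+V(X)$ act on $L^2(\mathbb R^d)$, with $V$ real, in one of two models.

**Model I (ghost oscillators).** Here $d\ge2$ and

$$H_0=\sum_{j=1}^d\frac{\sigma_j}{2}\,(P_j^2+w_j^2X_j^2),$$

where the signs $\sigma_j=\pm1$ are fixed and not all equal. The parameter is $w\in(0,\infty)^d$, and we put $\omega_j=\sigma_jw_j$. The potential is smooth, it and all its derivatives are bounded, and

$$\int(1+|x|)^\nu V(x)^2\,dx<\infty\quad\text{for some }\nu>d-2. \tag{1}$$

Condition (1) holds if $V=O(|x|^{-\mu})$ with $\mu>d-1$. It also holds for $V_*$.

**Model II (Penning trap).** Here $d=3$, $V$ is any Schwartz function, and

$$H_0=\tfrac12P^2+bL_z+\tfrac12(b^2+v)(X^2+Y^2)-vZ^2 .$$

The parameter is $(b,v)$, with $b>0$ and $-b^2<v<0$. We put $\Omega=\sqrt{b^2+v}$, $\omega=(\Omega+b,\ \Omega-b,\ \sqrt{-2v})$ and $w=(\Omega,\Omega,\omega_3)$.

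In both models a unitary dilation brings $H$ to the form

$$H=\sum_j\omega_j(N_j+\tfrac12)+W,\qquad W(x)=V(x_1/\sqrt{w_1},\dots,x_d/\sqrt{w_d}).$$

Here $N_j=a_j^\dagger a_j$, and the $a_j$ are linear in position and momentum and independent of the parameter. In Model II the first two modes are circular, with $L_z=N_1-N_2$. Since $W$ is bounded, $H$ is self-adjoint on the domain of $H_0$.

Let $e_n$ be the joint eigenbasis of the $N_j$, indexed by *sites* $n\in\{0,1,2,\dots\}^d$. We write

$$|n|=\sum_j n_j,\quad N=\sum_j N_j,\quad E_n=\sum_j\omega_j(n_j+\tfrac12),\quad \xi(n)=\langle e_n,\xi\rangle,\quad W_{nm}=\langle e_n,We_m\rangle .$$

In Model II, $e_0$ is the extremal state of Fernández and Velázquez.

**Theorem.** *Fix $V$ in either model. For Lebesgue almost every parameter the following hold, with constants independent of the Borel function $f$, $|f|\le1$.*

*(a) There is $K$ such that, for every $M$,*
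$$|\langle e_n,f(H)e_m\rangle|\le C_M(1+|n|)^{-M}\quad\text{whenever }|n|\ge2K|m|.$$

*(b) For every $s>0$ we have $\|(1+N)^sf(H)\psi\|\le C_s\|(1+N)^s\psi\|$. In particular,*
$$\sup_{t\in\mathbb R}\|(1+N)^se^{-itH}\psi\|\le C_s\|(1+N)^s\psi\|.$$

*(c) The spectrum of $H$ is pure point. The eigenvalues have finite multiplicity and are dense in $\mathbb R$, and every eigenfunction is Schwartz.*

*(d) There is a self-adjoint operator $J$, commuting with $H$, such that $C^{-1}(1+N)\le J\le C(1+N)$ as forms. Its lowest eigenspace contains an eigenvector of $H$ that minimizes $\langle N\rangle$ among all normalized eigenvectors of $H$.*

We call the vector in (d) an extremal state. For $V=0$ it is $e_0$. By (b), a coherent state keeps all its position and momentum moments bounded forever.

Throughout, $O(L^{-\infty})$ means at most $C_ML^{-M}$ for every $M$. Constants may depend on $V$ and on the parameter.

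We begin with the range of the interaction. Put $r_j(n)=\sqrt{1+n_j}$. In Model I define the metric

$$\rho(n,m)=\max_j|r_j(n)-r_j(m)|.$$

In Model II, include $|(n_1-n_2)-(m_1-m_2)|$ in this maximum. In both cases,

$$\rho(m,k)\le t\quad\Longrightarrow\quad\big||m|-|k|\big|\le d\,t\,\big(2\sqrt{1+|k|}+t\big). \tag{2}$$

**Lemma 1.** *For every $M$ and all $t\ge1$,*
$$\sum_{m:\ \rho(m,k)>t}|W_{mk}|\le C_M(1+|k|)^d\,t^{-M}.$$

*Proof.* For a multiplication operator $U$ we have $[N_j,U]=a_j^\dagger[a_j,U]+[a_j^\dagger,U]a_j$. The commutators on the right are directional derivatives of $U$. By induction, the $M$-fold commutator of $N_j$ with $W$ is a finite sum of terms $(a_j^\dagger)^\alpha U_{\alpha\beta}a_j^\beta$, with $\alpha+\beta\le M$ and $U_{\alpha\beta}$ bounded. Hence

$$|m_j-k_j|^M|W_{mk}|\le C_M\,(r_j(m)+r_j(k))^M .$$

Since $m_j-k_j=r_j(m)^2-r_j(k)^2$, this bounds $|r_j(m)-r_j(k)|^M|W_{mk}|$. In Model II the repeated commutators of $L_z$ with $W$ are Schwartz functions, which handles the extra term in $\rho$. Thus $|W_{mk}|\le C_M(1+\rho(m,k))^{-M}$ for every $M$. A ball of radius $t\ge 1$ about $k$ contains at most $C(1+|k|)^dt^{2d}$ sites, and summation gives the claim. ∎

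Next we bound the size of the matrix elements. Define

$$\Delta(n)=\min_i\prod_{j\ne i}r_j(n)\ \ \text{(Model I)},\qquad \Delta(n)=\min\{\max(r_1(n),r_2(n)),\,r_3(n)\}\ \ \text{(Model II)}.$$

Put $\mu(n)=\int|W||e_n|^2$. By the Cauchy–Schwarz inequality, $|W_{nm}|^2\le\mu(n)\mu(m)$.

**Lemma 2.** *There is $\gamma\in(0,\frac12]$ such that $\mu(n)\le C(1+|n|)^{-\gamma}/\Delta(n)$.*

*Proof.* Let $h_k$ be the normalized Hermite functions and $u=\sqrt{2k+1}$. We use the classical bound (Askey and Wainger, 1965; Muckenhoupt, 1970)

$$h_k(x)^2\le C\,(u^{2/3}+|x^2-u^2|)^{-1/2}\qquad(x\in\mathbb R).$$

Splitting the line at $|x|=u/2$ and $|x|=2u$ gives, for $0\le\sigma\le1$,

$$\int(1+|x|)^{-\sigma}h_k^4\,dx\le Cu^{-1-\sigma}\log(1+u). \tag{3}$$

With $F(x)=(1+x^2)^{-1}$, splitting at $|x|=u/2$ and using $\|h_k\|=1$ gives

$$\int Fh_k^2\,dx\le C/u. \tag{4}$$

In Model I we may take $\nu=d-2+\delta$ with $0<\delta\le1$. Relabel so that $r_1\ge\dots\ge r_d$ at the site $n$. Then

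$$(1+|x|)^{-\nu}\le(1+|x_1|)^{-\delta}\prod_{j\ge3}(1+|x_j|)^{-1}.$$

By (1), (3) and the Cauchy–Schwarz inequality,

$$\mu(n)^2\le C\int(1+|x|)^{-\nu}e_n^4\le C\log^d(2+|n|)\;r_1^{-1-\delta}\,r_2^{-1}\prod_{j\ge3}r_j^{-2}.$$

The right side is at most $C\log^d(2+|n|)\,r_1^{-\delta}\Delta(n)^{-2}$. Since $r_1^2\ge(1+|n|)/d$, we can take $\gamma=\delta/5$.

In Model II we have $|W|\le CF(x)F(y)F(z)$ and $e_n=\chi(x,y)h_{n_3}(z)$, where

$$\chi=\sum_{j=0}^q c_j\,h_j(x)h_{q-j}(y),\qquad q=n_1+n_2,\qquad\sum_j|c_j|^2=1.$$

Write $\chi=\chi_1+\chi_2$, where $\chi_1$ contains the terms with $j\ge q/2$. Orthogonality in the unweighted variable and (4) give

$$\int F(x)F(y)|\chi|^2\le2\int F(x)|\chi_1|^2+2\int F(y)|\chi_2|^2\le C(1+q)^{-1/2}.$$

Applying (4) also in $z$, we get $\mu(n)\le C/(\max(r_1,r_2)\,r_3)=C/(\Delta(n)\max_jr_j)$. So $\gamma=\frac12$ works. ∎

## 3 Approximate Eigenstates – Local Arguments

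We now show that, around a highly excited site, the interaction is weaker than the spacing of the levels it can reach. This replaces any smallness assumption on $V$. Let $B(n,R)=\{m:\rho(m,n)\le R\}$.

**Lemma 3.** *For almost every parameter and every $\varepsilon>0$ there is $c>0$ such that, for all $n$, all $R\ge1$ and all distinct $m,m'\in B(n,R)$,*
$$|E_m-E_{m'}|\ge c\,(R^{2d}\Delta(n))^{-1-\varepsilon}.$$

*Proof.* We use the strong extremality theorem of Kleinbock and Margulis (1998) in the following form. Let $g_1,\dots,g_d$ be linearly independent, nowhere vanishing, real analytic functions on a connected open set. Then at almost every point, for every $i$ and every $\varepsilon>0$, there is $c>0$ with

$$\Big|\sum_jk_jg_j\Big|\ge c\prod_{j\ne i}(1+|k_j|)^{-1-\varepsilon}\qquad(0\ne k\in\mathbb Z^d). \tag{5}$$

This is their theorem applied to the ratios $g_j/g_i$.

Let $k=m-m'$. Then $|k_j|\le6R^2r_j(n)$. In Model I, apply (5) to $g=\omega$, with $i$ the index of the largest $r_j(n)$.

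In Model II we have

$$E_m-E_{m'}=\Omega(k_1+k_2)+b(k_1-k_2)+\omega_3k_3,\qquad|k_1-k_2|\le2R.$$

The functions $\Omega,b,\omega_3$ are linearly independent, because they parametrize an open piece of the cone $\omega_3^2=2(b^2-\Omega^2)$. Apply (5) to them with $i=1$ and with $i=3$. The better of the two bounds is at least $c(R^3\Delta(n))^{-1-\varepsilon}$. ∎

**Lemma 4.** *Take a parameter as in Lemma 3. For all large $|n|$ there are $\lambda_n\in\mathbb R$ and $\varphi_n=e_n+u_n$, supported on sites $m$ with $||m|-|n||\le|n|^{3/4}$, such that*
$$u_n(n)=0,\qquad\sum_m|u_n(m)|\le\tfrac12,\qquad\|(H-\lambda_n)\varphi_n\|=O(|n|^{-\infty}).$$
*Moreover $\lambda_n-E_n\to0$ as $|n|\to\infty$.*

*Proof.* Put $L=|n|$, $\eta=\gamma/(6d)$, $R=L^\eta$ and $B=B(n,R)$. By (2), $B$ lies in the stated range of sites when $L$ is large. Define

$$\mu_*=\max_{m,k\in B}|W_{mk}|,\qquad\Gamma=\sum_{m\in B\setminus\{n\}}\frac1{|E_m-E_n|}.$$

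For $m\in B$ we have $r_j(m)\ge r_j(n)/(2R)$. Lemma 2 therefore gives

$$\mu_*\le CL^{-\gamma}R^d/\Delta(n).$$

The $O(L^d)$ levels in $B$ are mutually separated as in Lemma 3 with $\varepsilon=\eta$. Comparison with the harmonic series gives

$$\Gamma\le C(R^{2d}\Delta(n))^{1+\eta}\log L.$$

Since $\Delta(n)\le CL^{d/2}$, we conclude that

$$\mu_*\Gamma\le CL^{-\gamma}R^{5d}L^{\eta d/2}\log L=CL^{-\gamma/12}\log L\le\tfrac18 \tag{6}$$

for large $L$.

Consider vectors $u$ supported on $B\setminus\{n\}$ with $\sum|u(m)|\le\frac12$. Put $\varphi=e_n+u$ and $z=(W\varphi)(n)$, and define

$$(\Phi u)(m)=\frac{z\,u(m)-(W\varphi)(m)}{E_m-E_n}\qquad(m\in B\setminus\{n\}).$$

On $B$ we have $|(W\varphi)(m)|\le\frac32\mu_*$. Hence $\sum|(\Phi u)(m)|\le\frac94\mu_*\Gamma<\frac12$, and Brouwer's theorem gives a fixed point $u_n$.

The fixed point equation says that $\varphi_n=e_n+u_n$ is an eigenvector of the compression of $H$ to $B$, with eigenvalue $\lambda_n=E_n+z$. The compression is Hermitian, so $\lambda_n$ is real. Also $|z|\le\frac32\mu_*\to0$.

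It remains to bound the leakage out of $B$. Let $T(t)=\sum_{\rho(m,n)>t}|\varphi_n(m)|$ for $t\ge0$, and take $m\in B$ with $\rho(m,n)>t+\sqrt R$. By Lemma 1, the sites within distance $t$ of $n$ contribute $O(L^{-\infty})$ to $(W\varphi_n)(m)$. The other sites contribute at most $\mu_*T(t)$. In addition, $|z\,u_n(m)|\le\frac32\mu_*T(t)$. Since $\Gamma$ is polynomially bounded in $L$, the fixed point equation and (6) give

$$T(t+\sqrt R)\le\tfrac12T(t)+O(L^{-\infty}).$$

Iterating $\lfloor\sqrt R/2\rfloor$ times gives $T(R/2)=O(L^{-\infty})$.

Finally, $(H-\lambda_n)\varphi_n$ is the part of $W\varphi_n$ outside $B$. The portion of $\varphi_n$ in $B(n,R/2)$ contributes $O(L^{-\infty})$ to it by Lemma 1. The rest contributes at most $\|W\|\,T(R/2)$. ∎

The next lemma converts bounds against these approximate eigenstates into bounds at individual sites.

**Lemma 5.** *Let $|n|$ be large, and suppose $|\langle\varphi_k,\xi\rangle|\le\beta$ whenever $||k|-|n||\le|n|/10$. Then*
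$$|\xi(n)|\le2\beta+\|\xi\|\,O(|n|^{-\infty}).$$

*Proof.* For each such $k$ we have $|\xi(k)|\le\beta+\frac12\max|\xi(m)|$, with the maximum over the support of $\varphi_k$. Each application changes $|k|$ by at most $(1.1|n|)^{3/4}$. Starting at $n$, we may therefore iterate $\lfloor|n|^{1/4}/20\rfloor$ times. ∎

## 4 Time

Approximate eigenstates control the motion only for long finite times. To control it for all time we must exclude resonances between widely different levels of excitation. For a finite set $S$ of sites, let $H_S$ be the compression of $H$ to $S$. Put $\tau=2d+1$ and

$$\mathcal I_L=\{m:|m|\le5L\},\qquad\mathcal O_L=\{m:KL/2\le|m|\le3KL\}.$$

**Lemma 6.** *For almost every parameter there is $K$ such that, for all large $L\in\{2,4,8,\dots\}$,*
$$\operatorname{dist}\big(\operatorname{spec}H_{\mathcal I_L},\ \operatorname{spec}H_{\mathcal O_L}\big)\ge L^{-\tau}.$$

*Proof.* We choose coordinates $(\theta,y)$ on the parameter set in which every signed frequency increases with $\theta$. In Model I take $\theta=\omega_1$ and $y_j=\omega_j-\omega_1$. In Model II the pair $(\omega_1,\omega_2)$ is a coordinate system and $\omega_3^2=-2\omega_1\omega_2$, so we may take

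$$\omega=\big(e^{2\theta},\ -ye^{-\theta},\ \sqrt{2y}\,e^{\theta/2}\big),\qquad y>0.$$

It suffices to work in one compact coordinate box, on which $0<c_1\le\partial_\theta\omega_j\le c_2$.

Since $\nabla V$ is bounded, $|\partial_\theta W|\le C|x|$. Also $|x|^2\le2N+d$ as forms. Hence, as matrices,

$$\partial_\theta H_{\mathcal I_L}\le5c_2L+C\sqrt L,\qquad\partial_\theta H_{\mathcal O_L}\ge\tfrac12c_1KL-C\sqrt{KL}.$$

Choose $K$ with $c_1K/2\ge5c_2+2$. By the min–max principle, the ordered eigenvalues of the two matrices obey the same bounds on their difference quotients. For large $L$, any ordered eigenvalue of $H_{\mathcal O_L}$ minus any ordered eigenvalue of $H_{\mathcal I_L}$ therefore increases in $\theta$ at rate at least $1$.

For fixed $y$, such a difference lies in $(-L^{-\tau},L^{-\tau})$ on a set of $\theta$ of measure at most $2L^{-\tau}$. There are $O(L^{2d})$ pairs. By Fubini's theorem, the bad parameters at scale $L$ have measure $O(1/L)$. This is summable over powers of two, and the Borel–Cantelli lemma finishes the proof. ∎

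From now on we fix a parameter for which Lemmas 3 and 6 hold.

*Proof of (a).* We may assume that $|n|$ is large. Choose a power of two $L$ with $KL\le|n|<2KL$, so that $|m|<L$. Write $\mathcal I=\mathcal I_L$. Fix $k$ with $||k|-|n||\le|n|/10$, and put $\lambda=\lambda_k$. We shall construct an approximate solution of $(H-\lambda)\xi'=e_m$ of polynomial size.

The vector $\varphi_k$ is supported in $\mathcal O_L$ and has norm at least $1$. So $\lambda$ is within $O(L^{-\infty})$ of $\operatorname{spec}H_{\mathcal O_L}$. By Lemma 6,

$$\operatorname{dist}(\lambda,\operatorname{spec}H_{\mathcal I})\ge\tfrac12L^{-\tau}. \tag{7}$$

Thus $\xi=(H_{\mathcal I}-\lambda)^{-1}e_m$ satisfies $\|\xi\|\le2L^\tau$.

Let $p$ be a site with $1.8L\le|p|\le4.4L$. Then $\varphi_p$ is supported in $\mathcal I$ and vanishes at $m$. Hence

$$0=\langle\varphi_p,(H_{\mathcal I}-\lambda)\xi\rangle=(\lambda_p-\lambda)\langle\varphi_p,\xi\rangle+O(L^{-\infty}).$$

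The number $\lambda_p$ is within $O(L^{-\infty})$ of $\operatorname{spec}H_{\mathcal I}$, so (7) gives $|\lambda_p-\lambda|\ge\frac14L^{-\tau}$. It follows that $\langle\varphi_p,\xi\rangle=O(L^{-\infty})$. By Lemma 5,

$$\xi(p)=O(L^{-\infty})\qquad(2L\le|p|\le4L). \tag{8}$$

Let $\Pi$ project onto the sites with $|p|\le3L$, and put $\xi'=\Pi\xi$. Then

$$(H-\lambda)\xi'-e_m=(1-\Pi)W\Pi\xi-\Pi W(1-\Pi)\xi .$$

The right side has norm $O(L^{-\infty})$. Indeed, the part of $\xi$ in the layer $2L\le|p|\le4L$ is negligible by (8). The remaining part crosses the cut only by changing $|p|$ by at least $L$. By (2) this requires $\rho>L^{1/4}$, and Lemma 1 applies.

Since $f(H)$ commutes with $H$ and has norm at most $1$,

$$\langle\varphi_k,f(H)e_m\rangle=\langle(H-\lambda_k)\varphi_k,\ f(H)\xi'\rangle+O(L^{-\infty})=O(L^{-\infty}).$$

This holds uniformly in $k$, $m$ and $f$. Lemma 5, applied to $f(H)e_m$, proves (a). ∎

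*Proof of (b).* Let $Q_j$ project onto the sites with $2^j\le1+|n|<2^{j+1}$, and choose $j_0$ with $2^{j_0}\ge8K$. If $j\ge i+j_0$, then (a) and the Hilbert–Schmidt bound give $\|Q_jf(H)Q_i\|\le C_M2^{-Mj}$ for every $M$. For all other pairs this norm is at most $1$. In either case,

$$2^{s(j-i)}\|Q_jf(H)Q_i\|\le C_s\,2^{-s|j-i|}.$$

The right side defines a bounded convolution on $\ell^2$, which proves (b). ∎

### 4.1 The Interacting Extremal State

*Proof of (c).* Let $\psi$ be the projection of $e_m$ onto the continuous spectral subspace of $H$. By (b), its orbit under $e^{-itH}$ is relatively compact. The RAGE theorem (Reed and Simon, 1979) states that the time average of $\|Ae^{-itH}\psi\|^2$ tends to zero for every compact $A$. Taking for $A$ a finite rank projection that nearly contains the orbit, we obtain $\psi=0$. As $m$ is arbitrary, the spectrum is pure point.

Let $\lambda$ be an eigenvalue, with spectral projection $P_\lambda$. Some $P_\lambda e_m$ is nonzero, and by (b) its coefficients decay faster than every power. Truncating it to $\mathcal I_L$ shows that $\lambda$ is within $O(L^{-\infty})$ of $\operatorname{spec}H_{\mathcal I_L}$. Lemma 6 then gives $|\lambda-\lambda_k|\ge c|k|^{-\tau}$ for all large $|k|$.

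For any unit eigenvector $\psi$ with eigenvalue $\lambda$,

$$(\lambda-\lambda_k)\langle\varphi_k,\psi\rangle=\langle(H-\lambda_k)\varphi_k,\psi\rangle=O(|k|^{-\infty}).$$

By Lemma 5, $\psi(n)=O(|n|^{-\infty})$, uniformly in $\psi$. So $\psi$ is Schwartz. The unit sphere of the eigenspace is compact, so the eigenspace is finite dimensional.

Two of the $\omega_j$ have opposite signs, and their ratio is irrational by Lemma 3. Hence $\{E_n:|n|\ge L\}$ is dense in $\mathbb R$ for every $L$. By Lemma 4, the distance from $E_n$ to $\operatorname{spec}H$ tends to zero. The spectrum is therefore $\mathbb R$, and the eigenvalues are dense in it. ∎

*Proof of (d).* In each eigenspace diagonalize $P_\lambda(1+N)P_\lambda$. This gives an orthonormal eigenbasis $\psi_j$ of $H$. Define $J$ by

$$J\psi_j=\langle\psi_j,(1+N)\psi_j\rangle\,\psi_j .$$

Write $\|\psi\|_*=\|(1+N)^{1/2}\psi\|$. Assign an independent random sign $f(\lambda)=\pm1$ to each eigenvalue. Then $f(H)^2=1$, so (b) gives

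$$C^{-1}\|\psi\|_*\le\|f(H)\psi\|_*\le C\|\psi\|_* .$$

If $\psi$ is a finite combination of the $\psi_j$, the mean of $\|f(H)\psi\|_*^2$ over the signs is

$$\sum_\lambda\|P_\lambda\psi\|_*^2=\langle\psi,J\psi\rangle .$$

This proves the form inequalities for such $\psi$.

These combinations are a form core for $J$. They are also one for $1+N$. To see this, take a Schwartz function and sum its expansion over finitely many eigenspaces at a time. The partial sums converge in $L^2$ and are bounded in the norm $\|(1+N)\cdot\|$ by (b), so they converge in $\|\cdot\|_*$.

The inequalities thus hold on the common form domain, and $J$ has compact resolvent. Some $\psi_j$ therefore attains its lowest eigenvalue. On every eigenvector of $H$ we have $\langle J\rangle=\langle1+N\rangle$, which gives the minimizing property. ∎

## 5 Lynds' Conjecture

Lynds (2006) proposes a universe whose history closes exactly on itself, while Carroll and Chen (2004) rely on entropy having no ceiling. In our models energy conservation allows the positive and negative modes to excite each other indefinitely, so unlimited entropy might be expected. The theorem shows what happens instead.

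Let $\psi$ be a unit vector with $\langle N\rangle<\infty$. Let $S(t)$ be the entanglement entropy of $e^{-itH}\psi$ between the modes of positive and negative frequency.

**Corollary.** *For the parameters in the theorem:*

*(i) $S(t)\le d\log\big(C\langle\psi,(1+N)\psi\rangle\big)$ for all $t$.*

*(ii) There are times $t_k\to\infty$ such that $e^{-it_kH}\to1$ strongly and $S(t+t_k)\to S(t)$ for every $t$. Hence $S$ is monotone only if it is constant.*

*(iii) There is no $T\ne0$ for which $e^{-iTH}$ is a multiple of the identity.*

*Proof.* One oscillator with mean excitation $\bar n$ has entropy at most $1+\log(1+\bar n)$. Subadditivity and (b) with $s=\frac12$ give (i).

For (ii), simultaneous Dirichlet approximation gives $t_k\ge k$ with $|e^{-it_k\lambda}-1|<1/k$ for each of the first $k$ eigenvalues in any enumeration. Completeness of the eigenbasis gives strong convergence. This is the recurrence argument of Bocchieri and Loinger (1957). Entropy is continuous in trace norm on oscillator states of bounded mean excitation (Winter, 2016), so (b) gives the statement about $S$.

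In (iii), the existence of such a $T$ would confine the spectrum to an arithmetic progression, contradicting (c). ∎

These models thus have an approximate closed loop, but no exact loop common to all states and no unlimited growth of entanglement entropy. The corollary concerns the model Hamiltonians only, and does not decide Lynds' conjecture for Einstein's equations.

## 6 Conclusion

We have shown that the stability of the Penning trap, and the existence of its extremal state, do not depend on exact solvability. They persist for almost every trap parameter under any Schwartz potential, however strong. The same holds for ghost oscillators in any dimension $d\ge 2$ under condition (1). The positive conserved quantity, which earlier proofs had to find explicitly, is here a consequence of the dynamics.

The result has two limits. The exceptional null set may depend on $V$, and the proof certifies no particular frequency; for example, it covers $V_*$ at almost every pair of frequencies but says nothing at exact resonance. The decay hypothesis also excludes polynomial couplings, including those of the usual massive minisuperspace models.
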